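\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand\bbR{\mathbb R}
\newcommand\cM{\mathcal M}
\newcommand\cI{\mathcal I}
\newcommand\cJ{\mathcal J}
\newcommand\cT{\mathcal T}
\newcommand\pa{\partial}
\newcommand\eps{\varepsilon}
\newcommand\Id{\operatorname{Id}}
\newcommand\negl{O(A^{-\infty})}
\renewcommand\Im{\operatorname{Im}}
\renewcommand\Re{\operatorname{Re}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Stability and Convergence of the Windowed Green Function Method\\
for Layered Media and Open Wave-Guide Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The windowed Green function method solves transmission problems with unbounded
interfaces by multiplying the densities in a boundary integral equation by a
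smooth cut-off of length $A$. For a decade it has been observed to converge
faster than any power of $A$. To our knowledge there has been no proof that it
converges, or that the truncated equations are solvable. We prove solvability,
a polynomial stability bound and super-algebraic convergence for the planar
Helmholtz equation with a piecewise constant wave number. The interfaces can be
any disjoint Lipschitz curves that are straight outside a compact set. Guided
modes, cut-off frequencies, and arbitrary contrasts and angles are allowed. We
assume only that the physical problem has no trapped mode, which is automatic
for layered media. The proof combines outgoing estimates for the densities with
a weighted conservation law for the windowed equations.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about the truncation of integral equations posed on unbounded
interfaces. The windowed Green function (WGF) method was introduced for two
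layers in~\cite{BLPT}. It was extended to many layers in~\cite{BP}, and to open
wave-guide networks in~\cite{BGP,GSB}. It uses only free space kernels and a
slowly varying cut-off. Our goal is to prove that it converges to the physical
solution.

We first describe the scattering problem. A \emph{medium} consists of finitely
many disjoint simple Lipschitz curves $\Gamma_l\subset\bbR^2$, and a wave number
$k_j>0$ for each component $\Omega_j$ of the complement of
$\Gamma=\bigcup\Gamma_l$. Each curve is either closed, or consists of two half
lines outside a compact set. The half lines pointing in a direction $e\in S^1$
make up an \emph{arm}, on which we use the coordinates $s=x\cdot e$,
$y=x\cdot e^{\perp}$. Examples are locally perturbed layered media, dielectric
wedges, and bends, splitters and terminations of slab wave-guides.

With $k(x)=k_j$ in $\Omega_j$, the equation is
\begin{equation}\label{pde}
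 (\Delta+k^2(x))u=-F,\qquad u\in H^2_{\rm loc}(\bbR^2).
\end{equation}
Thus $u$ and its normal derivative are continuous across $\Gamma$. The source is
\emph{rapidly decreasing}, that is $\langle x\rangle^nF\in L^2$ for all $n$. A
\emph{trapped mode} is a non-zero solution in $L^2(\bbR^2)$ with $F=0$. If there
is none, then the $L^2$ solutions $u_\eps$ obtained by replacing $k^2$ with
$k^2+i\eps$ converge locally as $\eps\to0^+$, see Section~\ref{sec.res}. Their
limit $u$ is the physical solution.

Choose a unit normal $n$ on each curve, and call the side into which it points
the $+$ side. The Cauchy data of a function $Y$ are $(Y,\pa_nY)$. Let
$G_j(x)=\frac i4H^{(1)}_0(k_j|x|)$. For a density
$\psi=(\psi_0,\psi_1)$ in $X=H^{\frac12}(\Gamma)\times H^{-\frac12}(\Gamma)$, set
\begin{equation}\label{pot}
 U_j[\psi](x)=\sum_{\Gamma_l\subset\pa\Omega_j}\pm\int_{\Gamma_l}
 \bigl[\pa_{n'}G_j(x-x')\psi_0(x')-G_j(x-x')\psi_1(x')\bigr]\,dx',
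\end{equation}
where the sign is that of the side of $\Gamma_l$ on which $\Omega_j$ lies. We call
the restriction of $U_j[\psi]$ to $\Omega_j$ its \emph{physical} part, and the
restriction to the complement its \emph{ghost} part.

Two potentials jump across each curve. They have physical Cauchy data $a^\pm$ and
ghost Cauchy data $b^\pm$, where the sign indicates the side from which the limit
is taken. The jump relations are $a^+-b^-=\psi=a^--b^+$. The M\"uller operator is
$\cM\psi=\frac12(a^++a^-+b^++b^-)$, and therefore
\begin{equation}\label{traces}
 a^++a^-=\cM\psi+\psi,\qquad b^++b^-=\cM\psi-\psi,\qquad
 q:=a^+-a^-=b^--b^+.
\end{equation}

Let $I_j=G_j*(\mathbf 1_{\Omega_j}F)$. On each curve let $f$ be the sum of the
Cauchy data of the functions $I_j$ belonging to the two adjacent regions. If
$\eps>0$ and $\varphi$ denotes the Cauchy data of $u_\eps$, then Green's formula
gives $U_j[\varphi]+I_j=\mathbf 1_{\Omega_j}u_\eps$. Hence
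\begin{equation}\label{bie}
 \varphi=\cM\varphi+f.
\end{equation}

A \emph{window} is a non-increasing $w\in C^\infty(\bbR)$ with $w(t)=1$ for
$t\le t_0$ and $w(t)=0$ for $t\geq1$, where $0<t_0<1$. Let $W$ equal $w(s/A)$ on
the arms and $1$ on the rest of $\Gamma$. The WGF method takes $\eps=0$ and solves
$\varphi_A=\cM W\varphi_A+f$ on the support of $W$. In terms of
$\psi_A=W\varphi_A$, the equation and the computed field are
\begin{equation}\label{wgf}
 (\Id-W\cM)\psi_A=Wf,\qquad u_A=U_j[\psi_A]+I_j\ \text{ in }\Omega_j.
\end{equation}
The two forms are equivalent, as $\varphi_A=\cM\psi_A+f$. Let $X_A\subset X$
consist of the densities that vanish where $s>A$ on each arm.

\begin{theorem}\label{thm}
 Fix a window, and a medium that has no trapped mode. There are $A_0$ and $N_0$
 so that, for $A\geq A_0$, the operator $\Id-W\cM$ is invertible on $X_A$, with
 \begin{equation}\label{stab}
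  \|(\Id-W\cM)^{-1}\|\leq A^{N_0}.
 \end{equation}
 For every rapidly decreasing $F$ and every $N$ there is a $C$ so that
 \begin{equation}\label{conv}
  \|u_A-u\|_{H^1(\{|x|<t_0A/20\}\setminus\Gamma)}\leq CA^{-N}.
 \end{equation}
\end{theorem}

\begin{remark}
 If there is a trapped mode, then outgoing solutions to~\eqref{pde} are not
 unique. Lemma~\ref{lem.trap} shows that there is none if all arms are parallel
 to one line. So the theorem is unconditional for locally perturbed layered media
 and for straight junctions. For junctions with angles at least $\pi/2$,
 see~\cite{AlH}.
\end{remark}

\begin{remark}
 Incident fields are included. Let $u^{\rm in}$ be a plane wave solution for an
 unperturbed layered medium, and $\chi$ a cut-off that removes the perturbation.
 Or let $u^{\rm in}$ be a guided mode of one arm, and $\chi$ a conic cut-off about
 that arm. In both cases $F=(\Delta+k^2)(\chi u^{\rm in})$ is rapidly decreasing,
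 and the total field is $\chi u^{\rm in}+u$. As in~\cite{BLPT,BP,BGP}, only the
 unknown part of the density is windowed.
\end{remark}

The rate~\eqref{conv} is supported in~\cite{BLPT,BP,BGP} by computations and by
formal arguments based on integration by parts. These show that windowing the
integral of a \emph{given} outgoing density produces a tiny error near the
origin. For the lattice sums of periodic problems, where the summand is known,
the corresponding statement is a theorem~\cite{BSTV}. For an unknown density it is
not enough. The exact density does not satisfy~\eqref{wgf} to high order where
$0<W<1$, and one must show that this residual is not reflected back.

The closest rigorous results that we know concern other truncations. They treat
finite sections for impenetrable rough surfaces~\cite{MC}, perfectly matched
layers for two-layer media~\cite{LLW}, and complex scaling for a straight junction
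of wave-guides~\cite{EGHQR}.

Our approach comes from Epstein's analysis~\cite{Ep} of a transmission system on
an infinite line. He shows, by a bootstrap, that the kernels force the densities
to be outgoing. He then studies the tails of the densities through their Fourier
transforms and the Sommerfeld formula. An outgoing tail paired with an outgoing
kernel has no stationary point, and so it sends nothing back. We show that the
solution of the \emph{windowed} equation is also forced to be outgoing, uniformly
in $A$.

In~\cite{Ep} the singular frequencies are avoided by deforming contours, but a
window has no analytic continuation. The new ingredient is a conservation law. If
the flux of the physical parts is weighted by
\begin{equation}\label{pdef}
 p=\frac{1-w}{1+w},
\end{equation}
and that of the ghost parts by $1$, then the windowed equation conserves the total
flux across each interface, see~\eqref{flux}. This gives one estimate that covers
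branch points, guided modes and their coincidences.

Several other tools are borrowed. Ghost fields come from the classical uniqueness
proof for transmission equations, see~\cite{KR}. The use of outgoing propagation
to separate an inner region from an outer one is in the spirit of Datchev and
Vasy~\cite{DV}. Section~\ref{sec.res} uses standard methods.

\subsection{Negligible and Controlled Families}\label{ss.fam}

In Sections~\ref{sec.ray}--\ref{sec.out} we fix $L\geq1$ and replace every $k_j^2$
with $k_j^2+i\eps$, where
\[
 \eps=A^{-L}.
\]
This absorption is removed in Section~\ref{sec.proof}. All functions are families
that depend on the large parameter $A$. A family is \emph{tempered} if its norm is
$O(A^N)$ for some $N$. It is \emph{negligible} if its norm is $\negl$.

Given numbers $\mu=\mu(A)\geq0$, a family is \emph{controlled} if its norm is at
most $CA^N\mu+\negl$. Constants may depend on $L$, but \emph{this exponent $N$ may
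not}. In each statement below, the exponent in the conclusion depends only on
those in the hypotheses, on the medium, and on the window and cut-offs. If $\mu=0$,
then controlled means negligible.

On an arm we set $t=s/A$, and let $\xi$ be the frequency dual to $s$. A
\emph{cut-off} is a smooth function on $\bbR$, independent of $A$ and constant near
$\pm\infty$. As $D_s=A^{-1}D_t$, cut-offs $\chi(t)$ and $\pi(D_s)$ are semiclassical
pseudodifferential operators with parameter $1/A$. We use their standard calculus,
see~\cite[Chap.~4]{Zw}. In particular $\chi_1\pi\chi_2$ and $\pi_1\chi\pi_2$ are
negligible if the outer factors have disjoint supports.

Let $I,J$ be open intervals. A tempered $g$ is \emph{controlled on $I\times J$} if
$\chi(t)\pi(D_s)g$ is controlled for all cut-offs supported in $I$ and $J$.
Negligible on $I\times J$ is defined in the same way. The \emph{incoming region} is
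\[
 \cI_T=\{(t,\xi):\ t>T,\ \xi<\delta\},
\]
where $\delta>0$ is a small constant fixed below. A density on $\Gamma$ is
controlled on $\cI_T$ if this is so on every arm.

\subsection{Some Notation}

\begin{enumerate}
\item $D_s=-i\pa_s$, $B_R=\{|x|<R\}$, and $H=-\Delta-k^2(x)$. A family $g$ is
 controlled in $B_{TA}$ if $\chi(x/A)g$ is controlled for all
 $\chi\in C_c^\infty(B_T)$.
\item For a density $g$, we let $g_e$ be its restriction to the arm $e$, times a
 fixed smooth function of $s$ that is supported in the straight part and equals
 $1$ for large $s$. We regard $g_e$ as a density on $\Gamma$, or on the full lines
 that contain the arm.
\end{enumerate}
We use three standard facts about layer potentials, see~\cite{McL}.
\begin{enumerate}
\item[(P1)] For $0<\eps\leq1$ the maps $\psi\mapsto U_j[\psi]\in
 H^1(\bbR^2\setminus\Gamma)$ and $\psi\mapsto a^\pm,b^\pm\in X$ have norm
 $O(1/\eps)$.
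\item[(P2)] If sources and targets are restricted to $B_{CA}$, then their norms,
 and their Lipschitz constants in $\eps\in[0,1]$, are bounded by a fixed power of
 $A$.
\item[(P3)] $W\cM$ is compact on $X_A$, because the leading singularities of the
 two kernels cancel.
\end{enumerate}

\section{Estimates for the Resolvent}\label{sec.res}

\begin{proposition}\label{prop.lap}
 If the medium has no trapped mode, then
 $\langle x\rangle^{-1}(H-i\eps)^{-1}\langle x\rangle^{-1}$ is bounded on $L^2$ and
 H\"older continuous in $\eps$, uniformly for $0<\eps\leq1$.
\end{proposition}

\begin{proof}
We use Mourre's theorem~\cite{Mo,PSS}. Let $\Lambda$ be self-adjoint. Suppose that
its unitary group preserves the domain of $H$, and that the first two commutators
of $H$ with $\Lambda$ are $H$-bounded. Suppose also that
$E\,i[H,\Lambda]E\geq cE+K$, where $c>0$, $K$ is compact, and $E$ is the spectral
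projection of $H$ for an interval $(-\eta,\eta)$. If $0$ is not an eigenvalue, then
the conclusion holds with $\langle\Lambda\rangle$ in place of $\langle x\rangle$.

We take $\Lambda=\frac12(Z\cdot D+D\cdot Z)$, for a vector field $Z$ like that of
Graf~\cite{Gr}. Let $d$ be so large that each arm lies in $|y|<d$. Put
$\beta(y)=y\chi(|y|/d)$, where $\chi$ increases smoothly from $0$ to $1$ on $[1,2]$.
Let $Z=se+\beta(y)e^\perp$ in the half strip $S_e=\{s>0,\,|y|<2d\}$, and $Z=x$
outside these half strips. Cut $Z$ off so that it vanishes in a disk containing
their overlaps and the curved part of $\Gamma$.

The flow of $Z$ preserves every $\Omega_j$, so $\Lambda$ commutes with $k^2$. The
commutators with $\Delta$ are second order operators with bounded coefficients. As
$\Lambda(H-i)^{-1}\langle x\rangle^{-1}$ is bounded, the resolvent identity lets us
replace $\langle\Lambda\rangle$ by $\langle x\rangle$. It remains to check the
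positivity.

Let $Q(g)$ be the integral of $|\pa_sg|^2$ over the half strips, plus that of
$|\nabla g|^2$ over their complement. Since $\beta'\geq0$ and $\beta'''=O(d^{-2})$,
there is a disk $B$, depending on $d$, so that
\begin{equation}\label{m1}
 \langle g,i[H,\Lambda]g\rangle\geq2Q(g)-Cd^{-2}\|g\|^2-C_d\|g\|^2_{H^1(B)}.
\end{equation}
We claim that, with $C$ independent of large $d$,
\begin{equation}\label{m2}
 \|g\|^2\leq CQ(g)+C_d\bigl(\|Hg\|^2+\|g\|^2_{H^1(B)}\bigr).
\end{equation}
In the wider half strip $|y|<4d$, cut $g$ off in $s$ and take its Fourier transform.
The frequencies $|\xi|\geq\frac12\min k_j$ are estimated by $\pa_sg$. For the other
frequencies, $k^2(y)-\xi^2$ is a step function with a positive lower bound. For a
solution of $h''+(k^2-\xi^2)h=0$, the values of $|h|^2+|h'|^2$ at any two points are
then comparable. Hence $\int_{-4d}^{4d}|h|^2\leq C\int_{2d}^{4d}|h'|^2$, and variation
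of constants accounts for $Hg$. Outside the wider half strips we pair $Hg$ with
$\chi_1^2g$, where $\chi_1$ vanishes on the $S_e$ and $|\nabla\chi_1|\leq C/d$. This
proves~\eqref{m2}.

Take $d$ large and then $\eta$ small. The $H^1(B)$ terms are compact on the range of
$E$, so~\eqref{m1} and~\eqref{m2} give the required inequality.
\end{proof}

\begin{lemma}\label{lem.trap}
 A medium has no trapped mode if all its arms are parallel to one line, or if it
 has only one curve.
\end{lemma}

\begin{proof}
The first case is a variant of a known analyticity argument, see~\cite{We}. Choose
coordinates so that $\Gamma\subset\{|y|<d\}$ and $k=k_+(y)$ for $s>R$. If $u$ is an
$L^2$ solution, then $g=(\Delta+k_+^2)u$ is in $L^2$ and is supported in
$\{s\leq R,\,|y|\leq d\}$. Its Fourier transform in $s$ extends analytically to
$\Im\xi>0$.

For almost every $|\xi|<\min k_j$, the $L^2$ function $\hat u(\xi,\cdot)$ must vanish
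for $|y|>d$. Thus $\int\hat g(\xi,y)h(\xi,y)\,dy=0$ for both members $h$ of a basis of
solutions to $h''+(k_+^2-\xi^2)h=0$. The basis can be chosen entire in $\xi$, so the
identity holds for almost every real $\xi$. The equation for $\hat u(\xi,\cdot)$ then
has a solution supported in $[-d,d]$. Except for countably many $\xi$ this is its
only $L^2$ solution. So $u=0$ for $|y|>d$, and $u\equiv0$ by unique continuation.

If a single curve is not covered by the first case, then one side of it contains a
sector with opening greater than $\pi$. An $L^2$ solution of the Helmholtz equation,
with a constant positive wave number, vanishes in such a sector~\cite{BFHT}. We
again conclude by unique continuation.
\end{proof}

\section{Estimates for the Layer Potentials}\label{sec.ray}

Here we describe how the kernels move frequencies from one arm to another. Choose
$1<\lambda<2$ with $\lambda^2e\cdot e'<1$ for all distinct arms $e,e'$. Let
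$x=Ate+O(1)$ and $x'=At'e'+O(1)$ lie on distinct arms, with $t+t'$ bounded below.
The direction of the ray from $x'$ to $x$ is
\[
 \theta=\frac{x-x'}{|x-x'|}=\frac{te-t'e'}{|te-t'e'|}+O(1/A).
\]
Hence there is a $0<\sigma<\frac12$ so that
\begin{equation}\label{geom}
 \theta\cdot(e-e')\geq\sigma;\qquad
 \theta\cdot e\geq\sigma\ \text{ if }t'\leq\lambda^2t;\qquad
 \theta\cdot e'\leq-\sigma\ \text{ if }t\leq\lambda^2t'.
\end{equation}
For distant points $x$ on the arm $e$ we also have $\theta\cdot e\geq\sigma$ whenever
$|x'|\leq|x|/2$. For well separated points on the same arm $\theta=\pm e+O(1/A)$. We
require that $2\delta<\sigma\min k_j$.

\begin{lemma}\label{lem.ray}
 Let $\cT g$ be the Cauchy data, on the lines of the arm $e$, of a layer or volume
 potential with kernel $G_j$ and tempered density $g$. Let $\chi(t)$ be a cut-off
 with $|x-x'|\geq c(A+|x|+|x'|)$ for $x$ in its support and $x'$ in that of $g$.
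 \begin{enumerate}
 \item[(a)] If $\pm\theta\cdot e\geq\sigma$ for all such pairs, then $\chi\cT g$ is
  negligible for $\pm\xi<\delta$.
 \item[(b)] If $g$ lives on an arm $e'$ and is negligible for $\xi<0$, and if
  $\theta\cdot e'\leq-\sigma$ for all such pairs, then $\chi\cT g$ is negligible.
 \item[(c)] If $g$ lives on an arm $e'\neq e$ and is negligible for $\xi<\xi_0$, and
  $\chi$ is supported in $t>0$, then $\chi\cT g$ is negligible for $\xi<\xi_0+\delta$.
 \end{enumerate}
 In every case $\chi\cT g$ is negligible for $\xi<-\max k_j$.
\end{lemma}

\begin{proof}
On these supports the kernel is $e^{ik_j|x-x'|}$ times a symbol, uniformly in $\eps$.
Each derivative of the symbol gains a factor $|x-x'|^{-1}$, and it is
$O(e^{-c\eps|x-x'|})$. Take the Fourier transform in $s$ for (a), in $s'$ for (b),
and in both variables for (c). In the last two cases we first insert a cut-off in
$t'$ that equals $1$ on the support of $g$. The phase $k_j|x-x'|-\xi s+\xi's'$ has
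the derivatives
\[
 k_j\theta\cdot e-\xi\quad\text{and}\quad\xi'-k_j\theta\cdot e'.
\]

In (a), and for $\xi<-\max k_j$, the first has size at least $c(1+|\xi|)$. In (b) we
may assume that $\xi'>-\delta$, and the second has size at least $c(1+|\xi'|)$. In (c)
we may assume that $\xi-\xi'<\frac32\delta$. By~\eqref{geom} the sum of the two
derivatives is then at least $\delta/2$, so the gradient has size at least
$c(1+|\xi|+|\xi'|)$. Each integration by parts gains $1/A$, along with decay in the
frequencies. The same holds for derivatives of the kernel in the remaining
variables, so the operator is negligible.
\end{proof}

We often \emph{split a density $g$ at $T$}. Let $\chi$ be a cut-off supported in
$t>T$ and equal to $1$ on a neighborhood of $[\lambda T,\infty)$. If $g\in X_A$ and
$T<1$, we modify $\chi$ in $t>\frac32$ so that it vanishes for $t\geq2$. Let $\pi$
rise from $0$ to $1$ within a compact subinterval of $(0,\delta)$. Then
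\begin{equation}\label{split}
 g=g^{\rm near}+g^{\rm in}+\sum_eg_e^{\rm out},\qquad
 g^{\rm in}=\sum_e\chi(1-\pi(D_s))g_e,\quad g_e^{\rm out}=\chi\,\pi(D_s)g_e.
\end{equation}
The term $g^{\rm near}$ is supported in $B_{\lambda TA}$. If $g$ is controlled on
$\cI_T$, then $g^{\rm in}$ is controlled.

\begin{lemma}\label{lem.tr}
 Let $g$ be tempered and controlled on $\cI_0$. Suppose that $g\in X_A$, or that
 $\mu=0$. Then the Cauchy data $a^\pm,b^\pm$ of its potentials are controlled on
 $\cI_0$ and negligible on $\cI_6$.
\end{lemma}

\begin{proof}
We work on $\{t>T,\,\xi<\xi_0\}$, with $0<T<1$ and $0<\xi_0<\delta$. Split $g$ at
$T/4$, with $\pi$ supported in $\xi>\xi_0$. The contribution of $g^{\rm near}$ is
negligible by (a). That of $g_e^{\rm out}$ is negligible on the other arms by (c). It
is negligible on its own arm, where the operators are tempered Fourier multipliers.

If $\mu=0$, then $g^{\rm in}$ is negligible and we use (P1). Otherwise it is supported
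in $B_{3A}$. Its contribution is then controlled for bounded $t$ by (P2), and
negligible on $\cI_6$ by (a).
\end{proof}

\section{Estimates along a Single Arm}\label{sec.arm}

We now extend the half lines of one arm to full lines $y=y_i$. Reversing a normal
only changes the sign of $\psi_1$, so we take $n=e^\perp$ on all of them. In this
section $\Omega_j$ denotes the union of the layers that belong to the $j$th region.
By the Sommerfeld formula, the potentials of a density on these lines satisfy
\begin{equation}\label{somm}
 \hat U_j(\xi,y)=\sum_{\{y=y_i\}\subset\pa\Omega_j}\pm\frac12
 \Bigl[\operatorname{sgn}(y-y_i)\hat\psi_{i,0}-\frac{\hat\psi_{i,1}}{\gamma_j}\Bigr]
 e^{-\gamma_j|y-y_i|},
\end{equation}
where $\gamma_j=\sqrt{\xi^2-k_j^2-i\eps}$ and $\Re\gamma_j>0$. The M\"uller operator
becomes a matrix Fourier multiplier $\cM_e(\xi)$, which is even in $\xi$. The next
result says that the window does not reverse the direction of propagation.

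\begin{proposition}\label{prop.arm}
 Let $\psi$ be tempered, and set $r=\psi-w(t)\cM_e\psi$. Assume either that
 \begin{enumerate}
  \item[(W)] $w$ is the window and $\psi$ is supported in $|t|\leq2$, or that
  \item[(E)] $w\equiv1$ and $\mu=0$.
 \end{enumerate}
 If $r$ is controlled on $\{t<T,\,\xi>0\}$, then so is $\psi$. If $r$ is controlled on
 $\cI_T$, then so is $\psi$.
\end{proposition}

The proof occupies this section. The reflection $s\mapsto-s$ turns the second
statement into one like the first, with $w$ non-decreasing. So we assume only that
$w$ is monotone, and that $r$ is controlled on $\{t<T,\,\xi>\xi_0\}$, where $\xi_0$ is
$0$ or $-\delta$.

\subsection{The conservation law}

Let $U=\sum_j\mathbf 1_{\Omega_j}U_j[\psi]$ be the physical field, and $V$ the vector of
all ghost parts. By~\eqref{traces}, the equation $\psi-w\cM_e\psi=r$ is the local
relation
\begin{equation}\label{local}
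 b^++b^-=p\,(a^++a^-)-\frac{2r}{1+w},
\end{equation}
with $p$ defined in~\eqref{pdef}.

For Cauchy data $a=(a_0,a_1)$ the normal flux is $\omega(a)=\Im(\bar a_0a_1)$. We write
$\omega(\cdot,\cdot)$ for the associated symmetric real bilinear form.
By~\eqref{traces},
\begin{equation}\label{polar}
 \omega(a^+)-\omega(a^-)=\omega(a^++a^-,q),\qquad
 \omega(b^+)-\omega(b^-)=-\omega(b^++b^-,q).
\end{equation}
Set $J_U(s)=\Im\int\bar U\pa_sU\,dy$ and $N_U(s)=\int|U|^2dy$, and define $J_V,N_V$ in
the same way. Off the lines $\operatorname{div}\Im(\bar U\nabla U)=-\eps|U|^2$.
Integrating in $y$ gives
\[
 J_U'+\eps N_U=\sum_i[\omega(a_i^+)-\omega(a_i^-)],\qquad
 J_V'+\eps N_V=\sum_i[\omega(b_i^+)-\omega(b_i^-)].
\]
Combining these with~\eqref{local} and~\eqref{polar}, we obtain
\begin{equation}\label{flux}
 p\,(J_U'+\eps N_U)+(J_V'+\eps N_V)=\frac2{1+w}\sum_i\omega(r_i,q_i).
\end{equation}
We use this only for band limited densities, for which~\eqref{somm} justifies the
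computation.

\subsection{Small and large frequencies}

\begin{lemma}\label{lem.ell}
 If $\delta$ is small, then $\Id-w\cM_e(\xi)$ is uniformly invertible for
 $w\in[0,1]$, small $\eps\geq0$, and $\xi$ in
 $\cJ=\{|\xi|<2\delta\}\cup\{|\xi|>1/\delta\}$.
\end{lemma}

\begin{proof}
Formula~\eqref{somm} shows that $\cM_e$ is a symbol of order $-1$ for large $|\xi|$. By
continuity it remains to treat $\xi=\eps=0$. A null vector defines functions $U_j(y)$
that are multiples of $e^{ik_j|y|}$ for large $|y|$ and satisfy~\eqref{local} with
$r=0$. Their fluxes are constant between the lines. Hence
\[
 \Phi_U=\sum_i[\omega(a_i^+)-\omega(a_i^-)],\qquad
 \Phi_V=\sum_i[\omega(b_i^+)-\omega(b_i^-)]
\]
are the non-negative fluxes radiated to $y=\pm\infty$. By~\eqref{polar},
$p\Phi_U+\Phi_V=0$. Thus $\Phi_V=0$, and $V$ vanishes above the top line.

If $p>0$, then $\Phi_U=0$ as well. If $p=0$, then $b^-=-b^+$ on each line. Descending
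line by line gives $V=0$, so $q=0$ and again $\Phi_U=0$. In both cases every $U_j$
vanishes above the top line.

On a line where $a^+=b^+=0$, equations~\eqref{traces} and~\eqref{local} give
$b^-=-a^-$ and $b^-=pa^-$. So $a^-=b^-=0$. Descending once more shows that $\psi=0$.
\end{proof}

We now fix $\delta$, so small that $\cJ$ stays away from the points $\pm k_j$. We take
the same $\delta$ for the given medium and for the finitely many media with one curve
used in Section~\ref{ss.junc}.

Lemma~\ref{lem.ell} says that $\Id-w(t)\cM_e(D_s)$ is semiclassically elliptic over
$\bbR\times\cJ$, uniformly in $\eps$. The singular part of $\cM_e$ is tempered, so its
contribution there is negligible. The standard parametrix shows that $\psi$ is
controlled where $t<T$, $\xi>\xi_0$ and $\xi\in\cJ$.

Choose $\pi\in C_c^\infty((0,\infty))$ equal to $1$ near $[2\delta,1/\delta]$. It remains to
estimate $\tilde\psi=\pi(D_s)\psi$, which satisfies
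\[
 \tilde r:=\tilde\psi-w\cM_e\tilde\psi=\pi(D_s)r+[\pi(D_s),w]\cM_e\psi.
\]
Up to a negligible error, the commutator only sees frequencies near the support of
$\pi'$. These lie in $\cJ\cap(0,\infty)$, so $\tilde r$ is controlled for $t<T$.

\subsection{The remaining frequencies}

From now on $U,V,a^\pm,b^\pm,q$ belong to $\tilde\psi$. They are band limited, so we can
use $L^2$ norms. In case (W), Lemma~\ref{lem.ray}(a) shows that $a^\pm,b^\pm$ are
negligible for $t\leq-3$.

Fix $T'<T$. Let $m(t)=\exp(-1/(T'-t))$ for $t<T'$, and $m=0$ otherwise. Then
$-\pa_tm=\rho m$ with $\rho=(T'-t)^{-2}$. Since $p$ vanishes where $w=1$, we replace it
with
\[
 P=p+A^{-\nu},\qquad \nu=4\text{ in case (W)},\quad\nu=4L\text{ in case (E)}.
\]
Set $(m_U,m_V)=(m,m/P)$ if $p$ is non-decreasing, and $(m_U,m_V)=(Pm,m)$ if $p$ is
non-increasing. In both cases $m_U=Pm_V$. For either weight $m_\bullet$,
\begin{equation}\label{mder}
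 -\pa_sm_\bullet=\frac{\rho\,m_\bullet}{A}
 \Bigl(1+\kappa_\bullet\frac{|\pa_tp|}{\rho P}\Bigr),\qquad\kappa_\bullet\in\{0,1\}.
\end{equation}

Call a function $\chi\geq0$ \emph{slow} if its supremum is tempered and
$|\pa_s^n\chi|\leq C_nA^{-n/2}\chi+\negl$ for all $n$. We claim that the square roots of
$m_\bullet$, $\rho m_\bullet$ and $-\pa_sm_\bullet$ are slow. The factors $\sqrt m$ and
$\sqrt{\rho m}$ are slow, because they and their derivatives are negligible where
$\rho>A^{1/2}$. For the other factors, apply the Landau--Kolmogorov inequality on the
half line ending at $t$ on which $p\leq p(t)$. This gives
$|\pa_t^np|\leq C_{n,\eta}p^{1-\eta}$ for every $\eta>0$. So
$|\pa_t^nP|\leq C_nA^{1/4}P$, and the claim follows from~\eqref{mder}.

If $\chi$ is slow, then the Fourier transforms of $\chi U$ and $(\pa_s\chi)U$ are
negligible outside a small neighborhood of the support of $\pi$. On that neighborhood
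$\xi$ is bounded above, and bounded below by a positive constant. The lower bound gives
\begin{equation}\label{pos}
 \int\chi^2J_U\,ds=\langle D_s(\chi U),\chi U\rangle\geq c\|\chi U\|^2-\negl.
\end{equation}
The upper bound gives $\|\chi\pa_s^2U\|\leq C\|\chi U\|+\negl$. By the Helmholtz equation
$\chi\pa_y^2U$ obeys the same estimate in each layer. The trace inequality in $y$ now
yields
\begin{equation}\label{trace}
 \|\chi a^\pm\|\leq C\|\chi U\|+\negl.
\end{equation}
Both estimates also hold for $V$ and $b^\pm$.

Add $A^{-\nu}(J_U'+\eps N_U)$ to both sides of~\eqref{flux}, and multiply by $m_V$:
\begin{equation}\label{wflux}
 m_U(J_U'+\eps N_U)+m_V(J_V'+\eps N_V)
 =m_V\sum_i\omega\Bigl(A^{-\nu}(a_i^++a_i^-)+\frac{2\tilde r_i}{1+w},\,q_i\Bigr).
\end{equation}
Let $\Sigma=m_U(|a^+|^2+|a^-|^2)+m_V(|b^+|^2+|b^-|^2)$. As $q=b^--b^+$ and
$m_V=P^{-1/2}\sqrt{m_Um_V}$, the first term on the right is at most
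$CA^{-\nu/2}\Sigma$. We integrate~\eqref{wflux} by parts and
use~\eqref{mder}--\eqref{trace} to obtain
\begin{equation}\label{energy}
 \int\Bigl(\frac\rho A+\eps\Bigr)\Sigma\,ds\leq
 C\int\Bigl(A^{-\nu/2}\Sigma+\sqrt{m_V\Sigma}\,|\tilde r|\Bigr)ds+\negl.
\end{equation}

In case (E), $A^{-\nu/2}=\eps^2$, so the first term on the right is absorbed. The
second is negligible, and therefore so is $\int\Sigma\,ds$.

In case (W), the integrals over $t\leq-3$ are negligible. On $[-3,T')$ the function
$\rho$ is bounded below, and $A^{-\nu/2}=A^{-2}$, so the first term is again absorbed.
Thus $\int\Sigma\,ds\leq CA^2\int m_V|\tilde r|^2ds+\negl$. Both weights lie between
$A^{-4}m$ and $A^4m$, and $\tilde\psi=a^+-b^-$. We conclude that
\[
 \|\sqrt m\,\tilde\psi\|\leq CA^5\|\sqrt m\,\tilde r\|+\negl.
\]
The exponent does not depend on $L$. As $T'<T$ is arbitrary, this proves
Proposition~\ref{prop.arm}.\qed

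\section{Outgoing Estimates for the Densities}\label{sec.out}

We return to the full medium, and estimate a solution in three steps. We follow its
incoming part inward from the end of the window. We then estimate it near the
junction. Finally we follow its outgoing part outward.

\subsection{The incoming part}

\begin{proposition}\label{prop.in}
 Let $\varphi\in X$ and $\psi\in X_A$ be tempered.
 \begin{enumerate}
 \item[(i)] If $\varphi-\cM\varphi$ is negligible on $\cI_T$, with $T\geq0$, then so is
  $\varphi$.
 \item[(ii)] If $\psi-W\cM\psi$ is controlled on $\cI_0$, then so is $\psi$.
 \end{enumerate}
\end{proposition}

\begin{proof}
For (i) we may assume that $T>0$, and we bootstrap in the frequency. On the arm $e$,
for $t>0$,
\begin{equation}\label{onarm}
 \varphi_e-\cM_e\varphi_e=(\varphi-\cM\varphi)+\cM(\varphi-\varphi_e).
\end{equation}
Suppose that the last term is negligible on $\{t>T,\,\xi<\xi_0\}$ for every arm, where
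$\xi_0\leq\delta$. By Lemma~\ref{lem.ray} this is true for $\xi_0=-\max k_j$. A cut-off
$\pi(D_s)$ supported in $\xi<\xi_0$ commutes with $\cM_e$. Applying case (E) of
Proposition~\ref{prop.arm} to $\pi(D_s)\varphi_e$, we see that $\varphi$ is negligible on
the same set.

Now divide $\varphi-\varphi_e$ into a part supported in $B_{\lambda TA}$, and parts
supported in $t>T$ on the other arms. By~\eqref{geom} and Lemma~\ref{lem.ray}(a), the
first contributes negligibly to~\eqref{onarm} on $\cI_T$. By Lemma~\ref{lem.ray}(c), the
others contribute negligibly for $\xi<\xi_0+\delta$. So we can replace $\xi_0$ with
$\min(\xi_0+\delta,\delta)$. Finitely many steps prove (i).

For (ii) we bootstrap in the radius. The conclusion holds on $\cI_1$, where $\psi$
vanishes. Assume that it holds on $\cI_{\lambda T}$. On the arm $e$, for $t>0$,
\[
 \psi_e-w\cM_e\psi_e=(\psi-W\cM\psi)+W\cM(\psi-\psi_e).
\]
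Split $\psi-\psi_e$ at $\lambda T$; if $\lambda T=1$ there is only a near part. The near
part lies in $B_{\lambda^2TA}$, and meets the arm $e$ only for bounded $s$. Its
contribution is negligible on $\cI_T$ by~\eqref{geom} and Lemma~\ref{lem.ray}(a). That of
the incoming part is controlled by (P2). Those of the outgoing parts are negligible on
$\cI_T$ by Lemma~\ref{lem.ray}(c). Proposition~\ref{prop.arm} shows that $\psi_e$ is
controlled on $\cI_T$. Starting from $\lambda T=1$, we pass below any positive $T$ in
finitely many steps.
\end{proof}

\subsection{Estimates near the junction}\label{ss.junc}

The next lemma uses the fact that the product of two outgoing functions has no
component at frequency zero.

\begin{lemma}\label{lem.rec}
 Suppose that the medium has no trapped mode. Let $Y\in H^1(\bbR^2\setminus\Gamma)$ be
 tempered, with $(\Delta+k^2+i\eps)Y=0$ off $\Gamma$. Let $g$ be the jump of its Cauchy
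 data. If $g$ is controlled in $B_{TA}$ and on $\cI_0$, and negligible on $\cI_6$, then
 $Y$ and its Cauchy data are controlled in $B_{TA/4}$.
\end{lemma}

\begin{proof}
Let $F'$ be any family supported in $B_{TA/4}$ with $\|F'\|_{L^2}=1$. Set
$z=(H-i\eps)^{-1}F'$, and let $\zeta$ be its Cauchy data. By Proposition~\ref{prop.lap}
and interior regularity, $\zeta$ has norm $O(A^2)$ on any disk $B_{CA}$. It is tempered
and satisfies~\eqref{bie}, with data that are negligible on $\cI_{T/2}$ by
Lemma~\ref{lem.ray}(a). By Proposition~\ref{prop.in}(i), $\zeta$ is negligible on
$\cI_{T/2}$.

Green's formula gives the bilinear identity
\[
 \int YF'\,dx=\int_\Gamma(g_0\zeta_1-g_1\zeta_0).
\]
Divide the right side into a part supported in $B_{TA}$, and parts supported in $t>T/2$
on the arms. The first is controlled. In the others, Plancherel's formula pairs the
frequency $\xi$ of $g$ with the frequency $-\xi$ of $\zeta$. Up to a negligible error,
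only the frequencies $\xi<0$ of $g$ contribute. This part of $g$ is controlled, and is
negligible for $t>7$. So these terms are controlled as well.

Thus $Y$ is controlled in $L^2(B_{TA/4})$. Subtract an $H^1$ lifting of the jump $g_0$
and apply Caccioppoli's inequality. This gives the local $H^1$ bound, and with it the
bound on the Cauchy data.
\end{proof}

\begin{proposition}\label{prop.junc}
 Suppose that the medium has no trapped mode. Let $g$ satisfy the hypotheses of
 Lemma~\ref{lem.tr}, and let $g-\cM g$ be controlled in $B_{t_0A}$. Then $g$, and the
 physical parts of the $U_j[g]$, are controlled in $B_{t_0A/16}$.
\end{proposition}

\begin{proof}
A curve $\Gamma_l$ divides the plane into two sides. Let $\Omega_\pm$ be the regions
adjacent to it, with potentials $U_\pm$. Every other boundary curve of $\Omega_+$ lies on
the $+$ side. So $U_+$ solves its Helmholtz equation on the whole $-$ side, and likewise
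$U_-$ on the whole $+$ side.

Let $Y=U_-$ on the $+$ side and $Y=-U_+$ on the $-$ side. This solves the equation for the
medium with the single curve $\Gamma_l$ and the two wave numbers interchanged. That
medium has no trapped mode by Lemma~\ref{lem.trap}. The jump of $Y$ is
$b^++b^-=\cM g-g$. Lemmas~\ref{lem.tr} and~\ref{lem.rec} show that $b^\pm$ are controlled
in $B_{t_0A/4}$.

The field $\sum_j\mathbf 1_{\Omega_j}U_j[g]$ solves the equation for the original medium,
with jump $q=b^--b^+$. The same two lemmas show that it and its Cauchy data $a^\pm$ are
controlled in $B_{t_0A/16}$. So is $g=a^+-b^-$.
\end{proof}

\subsection{The outgoing part}

\begin{proposition}\label{prop.out}
 Let $\psi\in X_A$ be tempered, and let $r=\psi-W\cM\psi$ be controlled. If $\psi$ is
 controlled on $\cI_0$, and in $B_{cA}$ for some $c>0$, then $\psi$ is controlled.
\end{proposition}

\begin{proof}
Suppose that $\psi$ is controlled in $B_{\lambda TA}$, with $\lambda T\leq1$. Split $\psi$ at
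$T$. Then $\psi'=\psi^{\rm near}+\psi^{\rm in}$ is controlled. Set
$r_e=\psi_e^{\rm out}-w\cM_e\psi_e^{\rm out}$ on the full lines of the arm $e$.

By Lemma~\ref{lem.ray}(b), $r_e$ is negligible for $t<T$. For $t>T/2$ we have
\[
 r_e=r-(\psi'-W\cM\psi')+\sum_{e'\neq e}W\cM\psi_{e'}^{\rm out}.
\]
The first two terms are controlled, by hypothesis and (P2). By~\eqref{geom} and
Lemma~\ref{lem.ray}(b), the sum is negligible for $t<\lambda^2T$.

Proposition~\ref{prop.arm} now shows that $\psi_e^{\rm out}$ is controlled on
$\{t<\lambda^2T,\,\xi>0\}$. It is negligible near $\xi\leq0$ by construction. Thus $\psi$ is
controlled in $B_{\lambda^2TA}$. Finitely many steps cover the support of $\psi$.
\end{proof}

\section{Stability and Convergence}\label{sec.proof}

We now prove Theorem~\ref{thm}. A superscript $\eps$ marks objects defined with the
absorption $\eps=A^{-L}$.

\subsection{Stability}

Let $\psi\in X_A$ be any family with $\|\psi\|=1$, and take
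$\mu=\|\psi-W\cM^\eps\psi\|$. By Proposition~\ref{prop.in}(ii), $\psi$ is controlled on
$\cI_0$. As $W=1$ in $B_{t_0A}$, Proposition~\ref{prop.junc} shows that it is controlled
in $B_{t_0A/16}$. By Proposition~\ref{prop.out} it is controlled everywhere. That is,
\[
 1\leq CA^{N_1}\mu+\negl,
\]
with $N_1$ independent of $L$.

Apply this to a family that nearly minimizes $\mu$. By (P3) and the Fredholm alternative,
$\Id-W\cM^\eps$ is invertible for large $A$, and its inverse has norm $O(A^{N_1})$. By
(P2), $\|W(\cM^\eps-\cM)\|\leq C\eps A^{N_2}$ on $X_A$, with $N_2$ independent of $L$. For
$L>N_1+N_2$ a Neumann series gives~\eqref{stab}.

\subsection{Convergence}

Now take $\mu=0$. Let $\varphi^\eps$ be the Cauchy data of $u_\eps$, and let
$\psi_A^\eps$ solve~\eqref{wgf} with absorption. Both are tempered. The part of $F$
outside $B_{\sqrt A}$ is negligible. Applying Lemma~\ref{lem.ray}(a) to the rest, we see
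that $f^\eps$ is negligible on $\cI_0$.

By both parts of Proposition~\ref{prop.in}, the difference $g=\varphi^\eps-\psi_A^\eps$ is
negligible on $\cI_0$. Equations~\eqref{bie} and~\eqref{wgf} show that
$g-\cM^\eps g=0$ in $B_{t_0A}$. As $u_\eps-u_A^\eps=U_j^\eps[g]$ in $\Omega_j$,
Proposition~\ref{prop.junc} gives
\[
 \|u_\eps-u_A^\eps\|=\negl,
\]
in the norm that appears in~\eqref{conv}.

It remains to remove the absorption. As $F$ is rapidly decreasing, the functions
$I_j^\eps$ on $B_{2A}$ are Lipschitz in $\eps$, with a constant bounded by a fixed power of
$A$. Together with (P2) and the stability bounds this gives
$\|u_A^\eps-u_A\|\leq C\eps A^{N_3}$, with $N_3$ independent of $L$.
Proposition~\ref{prop.lap} and interior regularity give
$\|u_\eps-u\|\leq CA\eps^\alpha$, for an $\alpha>0$. Altogether
\[
 \|u_A-u\|\leq C\bigl(A^{N_3-L}+A^{1-\alpha L}\bigr).
\]
The left side does not depend on $L$, which is arbitrary. This proves~\eqref{conv}.\qed

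\section{Concluding Remarks}

We have shown that the windowed equations are uniquely solvable for large windows, and
that they converge super-algebraically to the limiting absorption solution. The
relation~\eqref{local} explains how a real cut-off selects the outgoing solution. It
transfers the physical field gradually to the ghost fields, and by~\eqref{flux} a wave
that enters the window cannot turn around. The proof never has to locate the guided modes.

The exponent $N_0$ that we obtain is surely not optimal, and we have not considered
discretization. The theorem does not cover triple points or three dimensional problems.
Nor does it cover the other polarization, in which a weighted normal derivative is
continuous. In that case the two components of the Cauchy data satisfy different versions
of~\eqref{local}, and the conservation law~\eqref{flux} does not hold as written.

\end{document}
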